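\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Leader-Follower Remote Estimation with Asymmetric Information:\\ Symmetric Schedules Are Not Optimal in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sensor observes a Gauss--Markov process and pays a price for each sample that it sends to a remote estimator. The estimator knows less than the sensor, and may learn something from its silence. For scalar processes it is known that a symmetric schedule combined with the linear predictor is optimal. We show that this is false in every dimension $n\geq2$ and for every horizon $T\geq3$. In dimension three it already fails for a time-invariant system with a known initial state, Euclidean error and a constant price, and the loss can grow linearly with the horizon. On the positive side, symmetric schedules are optimal in every dimension when $T\leq2$, and the best of them never costs more than twice the optimum. The proofs substitute the estimator's filter into the sensor's problem, which becomes an optimal stopping problem of conditional mean-field type.
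\end{abstract}

\section{Introduction}

We write $x^j$ for the $j$th coordinate of $x\in\R^n$, $a^+=\max\{a,0\}$, and $\one_E$ for the indicator of $E$. The standard normal density is $\phi$, and $\phi_L(z)=L^{-1}\phi(z/L)$. Inside expectations, the letters $y,\nu,\zeta,\zeta'$, with or without subscripts, denote independent standard normal variables.

\subsection{Motivation}

Two problems from networked control lead to the question studied here.

\medskip
\noindent{\it Example 1.1:} (Remote Estimation with Costly Packets) A battery-powered sensor tracks a linear system driven by Gaussian noise. At each time it either transmits the state or stays silent. In the usual design, the estimator propagates the last sample through the dynamics, and the sensor transmits when the prediction error leaves a set that is symmetric about the origin. Silence then gives no reason to move the estimate. The two agents could instead agree on an asymmetric set, so that silence points in a direction. One would like to know whether this can ever pay, when the noise itself is symmetric.

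\medskip
\noindent{\it Example 1.2:} (Event-Triggered Control) Suppose that the receiver controls a linear plant with a quadratic cost. After completion of squares, the part of the cost that depends on the schedule is a weighted estimation error; see Molin and Hirche \cite{MH13}. The weights come from a Riccati equation and are in general anisotropic and time-varying. The design problem is then that of Example 1.1 for a vector process.

\subsection{Problem Formulation}

The state is the $\R^n$-valued process
\begin{equation}\label{state}
x_0=0,\qquad x_t=A_tx_{t-1}+w_t,\qquad t=1,\dots,T.
\end{equation}
We work under the following assumption.

\medskip
\noindent{\bf (A1.1)} {\it The $w_t\sim N(0,W_t)$ are independent. The matrices $A_t$, $W_t\geq0$, $Q_t\geq0$ and the prices $\lambda_t>0$ are deterministic.}

\medskip
Put $q_t(x)=x^\top Q_tx$. The sensor is the leader, and its information is $\G_{2,t}=\sigma(w_1,\dots,w_t)$. It chooses a \emph{schedule}, that is, $\G_{2,t}$-measurable variables $\delta_t\in\{0,1\}$. The estimator is the follower, and its information is
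\[
\G_{1,t}=\sigma(\delta_s,\ \delta_sx_s:\ s\leq t)\subseteq\G_{2,t}.
\]
It chooses $\G_{1,t}$-measurable estimates $v_t$. Both wish to minimize
\begin{equation}\label{cost}
J(\delta,v)=\E\sum_{t=1}^T\big[q_t(x_t-v_t)+\lambda_t\delta_t\big].
\end{equation}

\noindent{\bf Problem of the follower.} Given $\delta$, find $v^*(\delta)$ that minimizes $J(\delta,\cdot)$.

\medskip
\noindent{\bf Problem of the leader.} Minimize $J(\delta,v^*(\delta))$ over all schedules.

\medskip
The resulting value is $J^*=\inf_{\delta,v}J(\delta,v)$. Independent randomization does not lower it, since one can condition on the random seed.

The \emph{linear predictor} is $v^0_0=0$, $v^0_t=\delta_tx_t+(1-\delta_t)A_tv^0_{t-1}$. We set
\[
J^0=\inf_\delta J(\delta,v^0)\geq J^*.
\]
With the convention $\delta_0=1$, let
\[
N_{s,t}=\{\delta_s=1,\ \delta_{s+1}=\dots=\delta_t=0\},\qquad 0\leq s<t\leq T.
\]
A schedule is \emph{symmetric} if each $N_{s,t}$ is unchanged when $(w_{s+1},\dots,w_t)$ is replaced by its negative. We shall see in Section 2 that $J^0$ is exactly the least cost attainable with a symmetric schedule. The question is whether $J^0=J^*$.

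\subsection{Literature Review and Contributions of This Paper}

Hajek, Mitzel and Yang \cite{HMY08} introduced majorization arguments for problems of this kind, in the setting of paging and registration for symmetric random walks. Lipsa and Martins \cite{LM11} proved that a symmetric threshold schedule and the linear predictor are jointly optimal for scalar time-invariant systems over a finite horizon. Molin and Hirche \cite{MH17} obtained the scalar result through an iterative algorithm. Nayyar, Ba\c{s}ar, Teneketzis and Veeravalli \cite{NBTV13} covered vector processes with isotropic noise whose dynamics are a multiple of an orthogonal matrix. These arguments rely on rearrangement, and need the dynamics, the noise and the cost to share a rotational symmetry.

For general vector processes, one usually fixes the linear predictor and optimizes the schedule alone, as in Xu and Hespanha \cite{XH04} and Cogill, Lall and Hespanha \cite{CLH07}. Park and Martins \cite{PM14} studied person-by-person optimal pairs. Soleymani, Baras, Hirche and Johansson \cite{SBHJ23} assert that a symmetric schedule is globally optimal in every dimension, for a control version of the problem with noisy sensing and a one-step delay. Our results give the opposite answer for the estimation problem, also when these two features are present (Remark 3.2). We do not examine the argument of \cite{SBHJ23} here. For comparison, in Witsenhausen's problem \cite{Wit68} the range in which linear strategies are optimal was determined recently by Lu and Li \cite{LL26}.

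Our formulation resembles that of Shi, Wang and Xiong \cite{SWX16} for leader-follower games with $\G_{1,t}\subseteq\G_{2,t}$, which builds on Yong \cite{Yong02}. They express the follower's response through its filter, substitute it into the leader's problem, and study the resulting conditional mean-field problem through a forward-backward system. A similar structure appears in (\ref{state})--(\ref{cost}). One difference is that the leader chooses the event on which the filter is conditioned, and the convexity used for verification in \cite{SWX16} is lost. The reduction to stopping problems and the recursion for the linear predictor in Section 2.2 are known in substance \cite{LM11,PM14,XH04}; we prove them in the form that we need.

To our knowledge, the following results are new.

(i) For every $n\geq2$ and $T\geq3$ there are systems with $J^*<J^0$. For $n\geq3$ they can be taken time-invariant, with positive definite noise covariance, Euclidean error and a constant price. For $n=2$ and large $T$ the same holds if the initial state $x_1$ may have its own covariance (Theorem 3.1).

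(ii) The loss is not an end effect. There is a fixed three-dimensional system for which $J^0-J^*$ grows linearly in $T$ (Theorem 3.1).

(iii) If $T\leq2$, then $J^0=J^*$ in every dimension (Theorem 2.2). The horizon in (i) is therefore the shortest possible.

(iv) For all data, $J^0$ is at most the optimal cost at doubled prices, so that $J^0\leq2J^*$ (Theorem 2.1).

Section 2 treats the follower and then the leader, and proves (iii) and (iv). Section 3 constructs the counterexamples. Section 4 lists what remains open.

\section{Filtering and Verification for the Stackelberg Problem}

\subsection{The Follower's Problem}

For $s\leq t$ define the prediction errors by $e^s_s=0$ and $e^s_t=A_te^s_{t-1}+w_t$. The \emph{first transmission time} is $\tau=\min\{t\geq1:\delta_t=1\}$, with $\tau=T+1$ if there is no transmission.

\medskip
\noindent{\bf Proposition 2.1 (The Follower's Filter)} {\it For every schedule, $\hat x_t=\E[x_t|\G_{1,t}]$ solves the Problem of the follower. On $\{\tau>t\}$ it equals the constant $\E[x_t|\tau>t]$. If the schedule is symmetric, then $\hat x=v^0$.}

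\medskip
\noindent{\it Proof.} The first claim is the projection property of conditional expectation. The second holds because $\{\tau>t\}$ is an atom of $\G_{1,t}$.

For the third, note that $x_t-v^0_t$ is $0$ on $\{\delta_t=1\}$ and is $e^s_t$ on $N_{s,t}$. On $N_{s,t}$, a bounded $\G_{1,t}$-measurable variable agrees with a bounded $\G_{1,s}$-measurable variable $\eta$. Changing the sign of $(w_{s+1},\dots,w_t)$ preserves the law of the noise, the event $N_{s,t}$ and $\eta$, and changes the sign of $e^s_t$. Hence $\E[e^s_t\eta\one_{N_{s,t}}]=0$. \hfill$\Box$

\subsection{The Leader's Problem}

Let $\mathcal P_s$ be the same problem on the times $s+1,\dots,T$, with state $e^s$. Let $V_s$ be its optimal cost, and $U_s$ its optimal cost when the follower uses the linear predictor. Thus $V_0=J^*$, $U_0=J^0$ and $V_T=U_T=0$. We also put $\lambda_{T+1}=V_{T+1}=U_{T+1}=0$. When $s$ is fixed we write $e_t$ for $e^s_t$, and stopping times take values in $\{s+1,\dots,T+1\}$.

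\medskip
\noindent{\bf Lemma 2.1} {\it For any admissible pair in $\mathcal P_s$ and any $t\geq s$, the conditional expectation given $\G_{2,t}$ of the cost incurred after time $t$ is at least $V_t$. If the follower uses the linear predictor, it is at least $U_t$ on $\{\delta_t=1\}$.}

\medskip
\noindent{\it Proof.} By independence, the conditional expectation is computed by freezing $w_{s+1},\dots,w_t$ and integrating over the later noise. For $r>t$, the state is then $e^t_r$ plus a constant vector, $\delta_r$ is a function of $w_{t+1},\dots,w_r$, and $v_r$ is a function of the channel outputs after time $t$. Subtracting the constant vectors from the states and estimates gives an admissible pair for $\mathcal P_t$. If $\delta_t=1$, the linear predictor is turned into the linear predictor of $\mathcal P_t$. \hfill$\Box$

\medskip
We now insert the follower's filter into the cost.

\medskip
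\noindent{\bf Proposition 2.2 (Conditional Mean-Field Stopping Problem)} {\it With $\hat e_t=\E[e_t|\tau>t]$, taken to be $0$ if $\Prob(\tau>t)=0$,
\begin{align}
V_s&=\inf_\tau\E\Big[\sum_{s<t<\tau}q_t(e_t-\hat e_t)+\lambda_\tau+V_\tau\Big],\label{V}\\
U_s&=\inf_\tau\E\Big[\sum_{s<t<\tau}q_t(e_t)+\lambda_\tau+U_\tau\Big].\label{U}
\end{align}}

\noindent{\it Proof.} Given a schedule, let $\tau$ be its first transmission time. Proposition 2.1 and Lemma 2.1 give the inequalities ``$\geq$''. Conversely, given $\tau$, let the leader transmit first at $\tau$, and let the follower use $\hat e_t$, respectively $0$, before $\tau$. On $\{\tau=t\}$ both agents know the state at time $t$. They can subtract its deterministic propagation and continue with a nearly optimal pair for $\mathcal P_t$. This gives ``$\leq$''. \hfill$\Box$

\medskip
The filter $\hat e_t$ minimizes $\E[q_t(e_t-c_t)\one_{\tau>t}]$ over constants $c_t$. We may therefore fix $c=(c_t)$, optimize $\tau$, and optimize $c$ last. Given stopping costs $k_t$ with $k_{T+1}=0$, define the backward recursion
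\begin{equation}\label{Gammac}
\Gamma^c_{T+1}=0,\qquad
\Gamma^c_t(x)=\Big(k_t-k_{t+1}-q_t(x-c_t)+\E\,\Gamma^c_{t+1}(A_{t+1}x+w_{t+1})\Big)^+,
\end{equation}
where the expectation is absent for $t=T$.

\medskip
\noindent{\bf Lemma 2.2} {\it Let $\tau$ be a stopping time of any filtration to which $w$ is adapted and in which each $w_{t+1}$ is independent of the past. Then
\[
\E\Big[\sum_{s<t<\tau}q_t(e_t-c_t)+k_\tau\Big]\geq k_{s+1}-\E\,\Gamma^c_{s+1}(w_{s+1}).
\]
Equality holds when $\tau$ is the first $t>s$ with $\Gamma^c_t(e_t)=0$.}

\medskip
\noindent{\it Proof.} The functions $S_t=k_t-\Gamma^c_t$ satisfy
\[
S_t(x)=\min\big\{k_t,\ q_t(x-c_t)+\E S_{t+1}(A_{t+1}x+w_{t+1})\big\}.
\]
Hence $\sum_{s<r<t}q_r(e_r-c_r)+S_t(e_t)$ is a submartingale. It is a martingale up to the indicated time, at which $S_t(e_t)=k_t$. Since $S_t\leq k_t$, optional stopping gives both claims. \hfill$\Box$

\medskip
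It follows from (\ref{V}) that
\begin{equation}\label{Vsup}
V_s=k_{s+1}-\sup_c\E\,\Gamma^c_{s+1}(w_{s+1}),\qquad\text{with } k_t=\lambda_t+V_t.
\end{equation}
For (\ref{U}) we take $c=0$ and $k_t=\lambda_t+U_t$, and write $\Gamma_t$ for $\Gamma^0_t$. Then $U_{t-1}=k_t-\E\Gamma_t(w_t)$. Setting $\mu_t=k_t-k_{t+1}$, we obtain the closed recursion
\begin{equation}\label{rec}
H_T=0,\quad H_t(x)=\E\,\Gamma_{t+1}(A_{t+1}x+w_{t+1}),\quad
\mu_t=\lambda_t-H_t(0),\quad \Gamma_t=(\mu_t-q_t+H_t)^+ .
\end{equation}
The value $J^0$ is attained by transmitting at time $t$ exactly when $\Gamma_t(x_t-A_tv^0_{t-1})=0$. Each $\Gamma_t$ is even, so this schedule is symmetric. By Proposition 2.1, $J^0$ is the least cost of a symmetric schedule.

\medskip
\noindent{\bf Remark 2.1} The forward relation $c_t=\E[e_t|\tau>t]$ and the backward recursion (\ref{Gammac}) play the role of the forward-backward filtering system of \cite{SWX16}. The choice $c=0$ always solves this system. In particular, the schedule just described and the linear predictor are best responses to each other, and no change by one agent alone can improve them.

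\medskip
The next test changes both strategies. After the first silence the follower adds a bias $d$ to its prediction and propagates it, and the leader responds optimally.

\medskip
\noindent{\bf Proposition 2.3 (Bias Test)} {\it Let $T\geq2$ and $d\in\R^n$. Define
\begin{equation}\label{G}
G(d)=\E\Big(\mu_1-q_1(w_1)+\E\big[\Gamma_2(A_2w_1+w_2-d)\,\big|\,w_1\big]\Big)^+.
\end{equation}
Put $c_1=0$, $c_2=d$ and $c_t=A_tc_{t-1}$ for $t\geq3$. There is a stopping time $\tau$ such that $\Gamma_t(x_t-c_t)>0$ for $2\leq t<\tau$, and
\begin{equation}\label{test}
J^0-J^*\geq G(d)-G(0)+\E[U_\tau-V_\tau]\geq G(d)-G(0).
\end{equation}}

\noindent{\it Proof.} Use (\ref{Gammac}) with $k_t=\lambda_t+U_t$. Backward induction gives $\Gamma^c_t(x)=\Gamma_t(x-c_t)$ for $t\geq2$. Hence $\E\Gamma^c_1(w_1)=G(d)$. Let $\tau$ be the optimal time of Lemma 2.2. By (\ref{V}),
\[
V_0\leq\E\Big[\sum_{t<\tau}q_t(x_t-c_t)+\lambda_\tau+V_\tau\Big]=k_1-G(d)-\E[U_\tau-V_\tau].
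\]
Since $U_0=k_1-G(0)$ and $U_t\geq V_t$, (\ref{test}) follows. \hfill$\Box$

\medskip
Before using this test, we prove two results that limit what it can find. The first removes the mean-field term from (\ref{V}) by passing to the normalized difference of two independent copies. This rotation is a classical device for Gaussian inequalities; see, for example, Lieb \cite{Lieb90}. We display the dependence on the price vector $\lambda$.

\medskip
\noindent{\bf Theorem 2.1 (Verification up to a Factor Two)} {\it Under {\bf (A1.1)},
\[
J^*(\lambda)\leq J^0(\lambda)\leq J^*(2\lambda)\leq2J^*(\lambda).
\]}

\noindent{\it Proof.} Only the middle inequality needs proof. Let $\bar U_s$ be the value $U_s$ at the prices $\lambda/2$, and let $V_s$ refer to the prices $\lambda$. We show $\bar U_s\leq V_s$ by backward induction on $s$. Both vanish at $s=T$.

Fix a schedule for $\mathcal P_s$, used together with its filter, and let $\tau$ be its first transmission time. Let $(w',e',\tau')$ be an independent copy of $(w,e,\tau)$, and put
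\[
\bar w=\frac{w-w'}{\sqrt2},\qquad \bar e=\frac{e-e'}{\sqrt2},\qquad \bar\tau=\min\{\tau,\tau'\}.
\]
The noise $\bar w$ has the law of $w$, and $\bar\tau$ is a stopping time of the filtration generated by both copies. Lemma 2.2 and the induction hypothesis give
\begin{equation}\label{double}
\bar U_s\leq\E\sum_{s<t<\bar\tau}q_t(\bar e_t)+\tfrac12\E\lambda_{\bar\tau}+\E V_{\bar\tau}.
\end{equation}
We compare the three terms with costs incurred by the first copy.

The vectors $(e_t-\hat e_t)\one_{\tau>t}$ and $(e'_t-\hat e_t)\one_{\tau'>t}$ are independent and centered. The cross term in $q_t(\bar e_t)$ therefore has zero expectation on $\{\bar\tau>t\}$. By exchangeability,
\[
\E[q_t(\bar e_t)\one_{\bar\tau>t}]=\E[q_t(e_t-\hat e_t)\one_{\bar\tau>t}].
\]
So the first term in (\ref{double}) is the expected cost of the first copy before $\bar\tau$.

Since $1\leq\one_{\tau=\bar\tau}+\one_{\tau'=\bar\tau}$, exchangeability also gives $\frac12\E\lambda_{\bar\tau}\leq\E[\lambda_\tau\one_{\tau=\bar\tau}]$. This is at most the expected cost of the first copy at time $\bar\tau$.

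Finally, Lemma 2.1 remains valid when we condition also on the independent second copy. Hence $\E V_{\bar\tau}$ is at most the expected cost of the first copy after $\bar\tau$.

Thus $\bar U_s$ is at most the total cost of the schedule, and $\bar U_s\leq V_s$. Taking $s=0$ and replacing $\lambda$ by $2\lambda$ completes the proof. \hfill$\Box$

\medskip
The second result uses Pr\'ekopa's theorem \cite{Pre73}: if $f(\xi,c)$ is log-concave in $(\xi,c)$, then $c\mapsto\int f(\xi,c)\,d\xi$ is log-concave. Suppose that $f$ is also bounded and even in $(\xi,c)$, and that $\xi$ is a centered Gaussian vector. Writing $\xi$ as a linear image of a standard Gaussian vector, we see that
\begin{equation}\label{prek}
c\mapsto\E f(\xi,c)\quad\text{is even and log-concave, hence maximal at }c=0.
\end{equation}

\noindent{\bf Theorem 2.2 (Verification for Two Stages)} {\it Under {\bf (A1.1)}, if $T\leq2$ then $J^0=J^*$.}

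\medskip
\noindent{\it Proof.} For $T=1$, apply (\ref{prek}) to $(\lambda_1-q_1(\xi-c))^+$ and use (\ref{Vsup}).

For $T=2$, this gives $V_1=U_1$, so the stopping costs in (\ref{Vsup}) are those of (\ref{rec}). By (\ref{prek}), the function $\tilde H(x)=\E(\lambda_2-q_2(x+w_2))^+$ is even and log-concave. We have $\Gamma^c_1(w_1)=(a+h)^+$, where
\[
a=\mu_1-q_1(w_1-c_1),\qquad h=\tilde H(A_2w_1-c_2)\geq0.
\]
Moreover,
\[
(a+h)^+=\int_0^\infty\one_{\{a>u\}}\,du+\int_0^\infty\one_{\{h>u,\ a>-u\}}\,du.
\]
Each event on the right is a convex set in the variables $(w_1,c_1,c_2)$, symmetric about the origin. By (\ref{prek}), its probability is maximal at $c=0$. So the supremum in (\ref{Vsup}) is attained at $c=0$, and $V_0=U_0$. \hfill$\Box$

\section{Suboptimality of Symmetric Schedules}

We construct systems in which $G(d)>G(0)$. The idea is geometric. With two stages, the set of states at which the leader stays silent need not be convex; in the simplest case it is the union of a strip and a disc. We arrange that a third stage adds a small reward, concentrated near a line that the follower can translate by its bias. To first order, the leader collects this reward along the chord that the silent set cuts from the line. If the central line passes through the re-entrant corners of the set, a parallel line has a longer chord.

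Subsection 3.1 proves this in an abstract form, and Subsection 3.2 realizes it with Gauss--Markov processes.

\subsection{The Follower's Shifted Estimate}

Fix $m_1,m_2,m_3>0$ and $\theta\in\{0,1\}$, and put
\[
\kappa=\sqrt{m_2/m_1},\qquad r(p)=\E(m_2-p^2-\theta\nu^2)^+,\qquad \rho(z)=\E(m_3-z^2-\theta\nu^2)^+.
\]
We consider a sequence of data $(L,\sigma,\mu_1,\mu_2,h)$, whose index is suppressed. All limits are taken along this sequence.

\medskip
\noindent{\bf (A3.1)} {\it $L\to\infty$, $\sigma\to0$, $\mu_1\to m_1$ and $\mu_2\to m_2$. The Borel functions $h$ satisfy $0\leq h(z,p,\nu)\leq D(z)$ for one integrable function $D$, and $\sup_{p,\nu}|h(z,p,\nu)-\rho(z)|\to0$ for each $z$.}

\medskip
With $\ell(p,\nu)=(p+\sigma\nu)^2+\theta\nu^2$ and $P=L\zeta'$, define
\begin{align}
F(p,u)&=\E\big(\mu_2-\ell(p,\nu)+h(u+L\zeta,p,\nu)\big)^+,\label{F}\\
g(\beta)&=\E\Big(\mu_1-y^2+F\big(P,L^2(P-\kappa y-\beta)\big)\Big)^+ .\label{g}
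\end{align}
In Subsection 3.2, $g(\beta)$ will be $G(d)$ for a bias $d$ proportional to $\beta$. We compare $g(\beta)$ with $g(0)$ in three steps.

\medskip
\noindent{\it Step 1.} (Separating the third stage)

Let $r_L(p)=\E(\mu_2-\ell(p,\nu))^+$ and $\Psi(p,u)=F(p,u)-r_L(p)$. Then
\[
\Psi(p,u)=\int_\R\Delta_L(p,z)\phi_L(z-u)\,dz,
\]
where
\[
\Delta_L(p,z)=\E\Big[\big(\mu_2-\ell(p,\nu)+h(z,p,\nu)\big)^+-\big(\mu_2-\ell(p,\nu)\big)^+\Big]\in[0,D(z)].
\]
In particular $0\leq\Psi\leq\varepsilon_L:=\|D\|_{L^1}/L$. Put
\[
M_L(y,p)=\mu_1-y^2+r_L(p),\qquad g_\infty=\E M_L(y,P)^+ .
\]
The number $g_\infty$ does not depend on $\beta$, and
\begin{equation}\label{sandwich}
\Psi\one_{\{M_L>0\}}\leq(M_L+\Psi)^+-M_L^+\leq\Psi\one_{\{M_L>-\varepsilon_L\}}.
\end{equation}

\noindent{\it Step 2.} (Reduction to a line)

Let $\chi$ be a bounded Borel function. In the integral over the value $p$ of $P$, substitute $p=\kappa y+\beta+z/L^2+\xi/L$. Then $\phi_L(z-L^2(p-\kappa y-\beta))\,dp=L^{-2}\phi(\xi)\,d\xi$, and we obtain
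\begin{multline}\label{subst}
\sqrt{2\pi}\,L^3\,\E\Big[\Psi\big(P,L^2(P-\kappa y-\beta)\big)\chi(y,P)\Big]\\
=\int_\R\E\Big[\Delta_L(p_L,z)\,\chi(y,p_L)\,e^{-p_L^2/(2L^2)}\Big]dz,
\end{multline}
where $p_L=\kappa y+\beta+z/L^2+\zeta/L$.

Pointwise, $p_L\to\kappa y+\beta$. By {\bf (A3.1)} and dominated convergence in $\nu$,
\[
M_L(y,p_L)\to M(y,\kappa y+\beta),\qquad \Delta_L(p_L,z)\to\Delta(\kappa y+\beta,z),
\]
where $M(y,p)=m_1-y^2+r(p)$ and
\[
\Delta(p,z)=\E\Big[\big(m_2-p^2-\theta\nu^2+\rho(z)\big)^+-\big(m_2-p^2-\theta\nu^2\big)^+\Big].
\]
Set $\psi(p)=\int_\R\Delta(p,z)\,dz$. Apply (\ref{subst}) to the two indicators in (\ref{sandwich}). The integrands lie between $0$ and $D(z)$, so Fatou's lemma and its reverse form give
\begin{align}
\liminf\sqrt{2\pi}L^3\big(g(\beta)-g_\infty\big)&\geq I(\beta):=\E\big[\psi(\kappa y+\beta)\one_{\{M(y,\kappa y+\beta)>0\}}\big],\label{lower}\\
\limsup\sqrt{2\pi}L^3\big(g(0)-g_\infty\big)&\leq\E\big[\psi(\kappa y)\one_{\{M(y,\kappa y)\geq0\}}\big].\label{upper}
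\end{align}

\noindent{\it Step 3.} (Comparison of chords)

Let $b=\sqrt{m_1}$, so that $\kappa b=\sqrt{m_2}$. If $|y|<b$, then $M(y,p)>0$ for every $p$. If $|y|>b$, then $r(\kappa y)=0$, so $M(y,\kappa y)<0$. Hence the right side of (\ref{upper}) equals $I_0(0)$, where
\[
I_0(\beta)=\int_{-b}^b\psi(\kappa y+\beta)\phi(y)\,dy
=\frac1\kappa\int_{\beta-\kappa b}^{\beta+\kappa b}\psi(p)\,\phi\Big(\frac{p-\beta}{\kappa}\Big)dp .
\]

The function $\psi$ is even. It is locally Lipschitz, because $\Delta(p,z)=0$ for $z^2\geq m_3$ and $|\Delta(p,z)-\Delta(p',z)|\leq|p^2-p'^2|$. The second expression for $I_0$ shows that $I_0$ has a locally Lipschitz derivative. Since $I_0$ is even, there is a constant $C_1$ with
\begin{equation}\label{loss}
I_0(\beta)\geq I_0(0)-C_1\beta^2,\qquad 0\leq\beta\leq1.
\end{equation}

Next we estimate the extra piece of chord. For $p^2\leq m_2$ and $a=m_2-p^2$, we have
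\begin{equation}\label{edge}
r(p)\geq\frac a2\,\Prob(\nu^2\leq a/2)\geq C_2a^{3/2},\qquad
\psi(p)\geq\psi_0:=\int_\R\E(\rho(z)-\nu^2)^+dz>0,
\end{equation}
with $C_2>0$ depending only on $m_2$. Put $C_3=C_2(\sqrt{m_2}/2)^{3/2}$ and $\gamma=C_3/(4b)$. Let $\beta>0$ be so small that
\[
\beta\leq\min\{1,\sqrt{m_2}\},\qquad \kappa\gamma\beta^{3/2}\leq\beta/2,\qquad \gamma\beta^{3/2}\leq b.
\]
Take $y=-b-u$ with $0\leq u\leq\gamma\beta^{3/2}$. Then $p=\kappa y+\beta$ lies in $[-\sqrt{m_2}+\beta/2,\,-\sqrt{m_2}+\beta]$, so $m_2-p^2\geq\beta\sqrt{m_2}/2$. By (\ref{edge}),
\[
r(p)\geq C_3\beta^{3/2}>3b\gamma\beta^{3/2}\geq u(2b+u)=y^2-m_1 .
\]
Thus $M(y,\kappa y+\beta)>0$ for all these $y$. Together with (\ref{loss}), this gives
\[
I(\beta)-I_0(0)\geq\psi_0\,\phi(2b)\,\gamma\,\beta^{3/2}-C_1\beta^2 ,
\]
which is positive for small $\beta$. In view of (\ref{lower}) and (\ref{upper}), we have proved the following.

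\medskip
\noindent{\bf Proposition 3.1 (A Profitable Shift)} {\it There are $\beta>0$ and $\eta>0$, depending only on $(m_1,m_2,m_3,\theta)$, such that every sequence satisfying {\bf (A3.1)} has}
\[
\liminf L^3\big(g(\beta)-g(0)\big)\geq\eta .
\]

\subsection{The Leader's Schedule in Two and Three Dimensions}

We now compute the recursion (\ref{rec}) for two families of systems and check {\bf (A3.1)}. Throughout, $L\geq5$, and $p(x)$ denotes the last coordinate of $x$.

\medskip
\noindent{\it Step 1.} (The systems)

\emph{System I} has $n=3$, $\theta=1$, $\sigma=0$ and, for all $t\geq1$,
\[
A_t=\begin{pmatrix}0&0&0\\0&0&1\\-\kappa L^2&0&L^2\end{pmatrix},\qquad
w_t=\begin{pmatrix}\nu_t\\0\\L\zeta_t\end{pmatrix},\qquad q_t(x)=(x^1)^2+(x^2)^2 .
\]
\emph{System II} has $n=2$, $\theta=0$, $\sigma\in[0,1]$ and
\[
A_t=\begin{pmatrix}0&1\\-\kappa L^2&L^2\end{pmatrix},\qquad
w_1=\begin{pmatrix}\nu_1\\L\zeta_1\end{pmatrix},\qquad
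w_t=\begin{pmatrix}\sigma\nu_t\\L\zeta_t\end{pmatrix}\ (t\geq2),\qquad q_t(x)=(x^1)^2 .
\]
We drop the index from $A_t$ and $q_t$. In both systems $q(w_1)=\nu_1^2$ and, for $t\geq2$,
\begin{equation}\label{common}
q(Ax+w_t)=\ell(p(x),\nu_t),\qquad p(Ax+w_t)=L^2(p(x)-\kappa x^1)+L\zeta_t .
\end{equation}
Let $T\geq3$. Let $d_\beta$ be the vector whose last coordinate is $L^2\beta$ and whose other coordinates vanish. Put
\[
h(z,p,\nu)=H_2(\nu,p,z)\ \text{ in System I},\qquad h(z,p,\nu)=H_2(p+\sigma\nu,z)\ \text{ in System II}.
\]
Then (\ref{rec}), (\ref{G}) and (\ref{common}) give
\begin{equation}\label{Gg}
G(d_\beta)=g(\beta),
\end{equation}
with $g$ as in (\ref{F})--(\ref{g}).

\medskip
\noindent{\it Step 2.} (The smallest example)

Take System II with $T=3$, $\sigma=0$, $\kappa=1$ and $(\lambda_1,\lambda_2,\lambda_3)=(2,2,1)$. Recursion (\ref{rec}) gives
\[
\mu_3=1,\qquad H_2(x)=(1-(x^2)^2)^+,\qquad \mu_2=1,\qquad \mu_1=1-\E(1-L^2\zeta^2)^+ .
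\]
As $L\to\infty$, {\bf (A3.1)} holds with $m_1=m_2=m_3=1$ and $h=D=\rho$. By Proposition 3.1 and (\ref{Gg}), $G(d_\beta)>G(0)$ for large $L$.

For $T>3$, append stages with $Q_t=0$ and $\lambda_t=1$. For these stages $\Gamma_t$ is constant. So $\Gamma_3$, and hence $G$, is unchanged.

\medskip
\noindent{\it Step 3.} (Estimates for a constant price)

From now on $\lambda_t\equiv1$, so that $\mu_t\leq1$. Let $D_\sigma(z)=3\Prob(|z+\sigma\nu|<2)$. Then $\|D_\sigma\|_{L^1}=12$, and $D_\sigma$ is bounded by the integrable function $D(z)=3\Prob(|\nu|>|z|-2)$. We claim that, for both systems and all $t<T$,
\begin{equation}\label{bounds}
H_t(x)\leq\min\{2,D_\sigma(p(x))\},\qquad
0\leq H_t(x)-\E\big(\mu_{t+1}-\ell(p(x),\nu)\big)^+\leq\frac5L .
\end{equation}

The first bound is trivial for $H_T=0$. Suppose that it holds for $H_{t+1}$. Then $\Gamma_{t+1}\leq(3-q)^+\leq3\cdot\one_{\{q<4\}}$, and (\ref{common}) gives $H_t(x)\leq D_\sigma(p(x))$. Also
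\[
(\mu_{t+1}-q)^+\leq\Gamma_{t+1}\leq(\mu_{t+1}-q)^++H_{t+1},
\]
and, by (\ref{common}),
\[
\E H_{t+1}(Ax+w_{t+1})\leq\sup_u\E D_\sigma(u+L\zeta)\leq\frac{12}{L\sqrt{2\pi}}\leq\frac5L .
\]
This proves the second bound for $H_t$. It also gives $H_t\leq1+5/L\leq2$, which completes the induction.

Put $s=1$ in System I, and $s=\sigma$ in System II, where we now take $\sigma>0$. Let
\[
f(\mu)=1-\E(\mu-s^2\nu^2)^+ .
\]
This function maps $(-\infty,1]$ into $(0,1]$, and is a contraction there with constant $\alpha=\Prob(s^2\nu^2<1)<1$. Its fixed point $m_*(s)$ lies in $[1/2,(1+s^2)/2]$, because $m-s^2\leq\E(m-s^2\nu^2)^+\leq m$ for $m\geq0$. Taking $x=0$ in (\ref{bounds}) gives $|\mu_t-f(\mu_{t+1})|\leq5/L$. Since $\mu_T=1$, the iterates $f^k$ of $f$ satisfy
\begin{equation}\label{mu}
|\mu_t-f^{T-t}(1)|\leq\frac{5}{L(1-\alpha)},\qquad |f^{T-t}(1)-m_*(s)|\leq\alpha^{T-t}.
\end{equation}
These estimates are uniform in $\kappa$ and $T$.

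By (\ref{bounds}) with $t=2$, assumption {\bf (A3.1)} holds along any sequence for which $L\to\infty$, $\sigma\to0$ and $\mu_t\to m_t$ for $t=1,2,3$.

\medskip
\noindent{\it Step 4.} (Choice of the parameters)

In each case we first specify $m_1,m_2,m_3$. We then set $\kappa=\sqrt{m_2/m_1}$ and take $\beta,\eta$ from Proposition 3.1.

(a) Consider System I with $T\geq3$ fixed, and let $m_t=f^{T-t}(1)$. By (\ref{mu}), $\mu_t\to m_t$ as $L\to\infty$. Hence $G(d_\beta)>G(0)$ for large $L$.

(b) Consider System II, and let $m_1=m_2=m_3=1/2$. Choose $\sigma_i\downarrow0$, and let $\alpha_i$ be the corresponding contraction constants. Choose $L_i\geq5$ with $L_i(1-\alpha_i)\geq i$, and $T_i\geq3$ with $\alpha_i^{T_i-3}\leq1/i$. By (\ref{mu}), Proposition 3.1 applies to every sequence of horizons $T'_i\geq T_i$. Hence, for some $i$, the system with parameters $(\sigma_i,L_i)$ has $G(d_\beta)>G(0)$ for all $T\geq T_i$. Otherwise a violating horizon could be chosen for each $i$, contradicting the proposition.

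(c) Consider System I, and let $m_1=m_2=m_3=m_*(1)$. Proposition 3.1 applies whenever $L$ and $T$ both tend to infinity. So we can fix $L$ and $T_0\geq3$ such that
\[
G(d_\beta)-G(0)\geq\varepsilon:=\frac{\eta}{2L^3}\qquad\text{for all }T\geq T_0.
\]
Let $R(T)\geq0$ be the value of $J^0-J^*$ for horizon $T$, and put $R(0)=R(-1)=0$. System I is time-invariant, so $U_t-V_t=R(T-t)$. By (\ref{test}),
\begin{equation}\label{renew}
R(T)\geq\varepsilon+\E R(T-\tau),\qquad T\geq T_0 .
\end{equation}

We bound $\E\tau$. For $2\leq t<\tau$ we have $\Gamma_t(x_t-c_t)>0$, and so $|x^2_t-c^2_t|<2$ by Step 3. The coordinate $x^2_t=x^3_{t-1}$ is $L\zeta_{t-1}$ plus a function of $w_1,\dots,w_{t-2}$. Given these earlier variables, the inequality has probability at most $4/(L\sqrt{2\pi})\leq1/2$. Hence $\Prob(\tau>t)\leq2^{1-t}$ for $t\geq1$, and $\E\tau\leq3$.

It follows by induction on $T$ that $R(T)\geq\varepsilon(T-T_0)/3$. This is trivial for $T\leq T_0$. For $T>T_0$, (\ref{renew}) gives
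\[
R(T)\geq\varepsilon+\frac\varepsilon3\,(T-\E\tau-T_0)\geq\frac\varepsilon3\,(T-T_0).
\]

\noindent{\it Step 5.} (Higher dimensions and nondegenerate data)

Adding coordinates with zero dynamics, zero noise and zero weight does not change $G$. So the examples exist in all higher dimensions.

Now fix $T$, and write $w_t=W_t^{1/2}\xi_t$ with $\xi_t$ standard Gaussian. By backward induction in (\ref{rec}) and dominated convergence, $\Gamma_t(x)$ is jointly continuous in $x$ and the data, and it is bounded by $\sum_r\lambda_r$. Thus $G(d)>G(0)$ is an open condition on the data. In particular, it survives when every $Q_t$ and $W_t$ is increased by a small multiple of the identity.

Finally, the change of variables $x_t\mapsto Q_t^{1/2}x_t$ makes all the weights equal to the identity. It preserves $J^*$ and $J^0$. When $Q_t$ is constant in time, it also preserves the time-invariance of $A_t$ and $W_t$.

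\medskip
Steps 2, 4 and 5, combined with Proposition 2.3, give our main result.

\medskip
\noindent{\bf Theorem 3.1} {\it In each of the cases {\rm(1)--(3)} below there are data with $Q_t\equiv I$ and $W_t>0$ for which $J^*<J^0$, so that no symmetric schedule is optimal:
\begin{enumerate}
\item[\rm(1)] $n\geq2$ and $T\geq3$;
\item[\rm(2)] $n\geq3$ and $T\geq3$, with $A_t\equiv A$, $W_t\equiv W$ and $\lambda_t\equiv1$;
\item[\rm(3)] $n=2$ and $T$ sufficiently large, with $A_t\equiv A$, $\lambda_t\equiv1$, and $W_t=W$ for $t\geq2$.
\end{enumerate}
Moreover, there are time-invariant data in dimension three, with $Q\geq0$, $W\geq0$ and $\lambda_t\equiv1$, and constants $\varepsilon_0>0$ and $T_0$, such that $J^0-J^*\geq\varepsilon_0(T-T_0)$ for every horizon $T$.}

\medskip
\noindent{\bf Remark 3.1} Theorems 2.2 and 3.1 show that, for $n\geq2$, the equality $J^0=J^*$ holds for all data if and only if $T\leq2$. Case (2) has the form of the scalar model of \cite{LM11}: the system is time-invariant, the initial state is known, and the price is constant.

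\medskip
\noindent{\bf Remark 3.2} Since $G(d)>G(0)$ is an open condition, the conclusion carries over to two common variants of the model.

Suppose first that the sensor observes $x_t$ in independent $N(0,\epsilon I)$ noise and transmits its Kalman estimate. That estimate obeys (\ref{state}) with the same $A_t$ and with innovation covariances tending to $W_t>0$ as $\epsilon\to0$. It generates the sensor's filtration, and its error adds only a constant to the cost. The counterexamples therefore persist for small $\epsilon$.

Suppose next that packets arrive one step late, and that the error at time $t+1$ has weight $\tilde Q_{t+1}$. Up to a constant, this is our problem with $Q_t=A_{t+1}^\top\tilde Q_{t+1}A_{t+1}$. After a small perturbation the $A_t$ are invertible, and then every $Q_t>0$ arises in this way. The two modifications can be combined.

\section{Concluding Remarks}

We have shown that the optimality of symmetric schedules and linear prediction does not extend from scalar to vector Gauss--Markov processes. The symmetric pair is always person-by-person optimal. However, once the follower's filter is substituted into the leader's problem, a biased estimate and a matching asymmetric schedule can do strictly better. The mechanism needs three stages and two dimensions, and it cannot save more than half of the cost.

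Three questions remain open. First, the gains that we prove are small, of order $L^{-3}$ per transmission cycle. We know only that the supremum of $J^0/J^*$ over all data with $J^*>0$ lies in $(1,2]$. Second, in dimension two we needed either time-varying data or a separate covariance for $x_1$; the case $A_t\equiv A$, $W_t\equiv W$, $Q_t\equiv I$ with a constant price is not decided here. Third, we have not identified the optimal pair in the counterexamples. By (\ref{Vsup}), finding it amounts to a sequence of finite-dimensional, but generally nonconcave, maximizations over the follower's biases.

\end{document}
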